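\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\dbar{\bar\partial}
\def\supp{{\rm supp\,}}
\def\Im{{\rm Im\,}}
\def\Ker{{\rm Ker\,}}
\def\ad{{\rm ad\,}}
\def\tr{{\rm tr\,}}
\def\dist{{\rm dist}}
\def\diag{{\rm diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{preex}{Example}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}
\numberwithin{equation}{section}

\begin{document}

\title[Resolvent distributions and smooth \ldots]
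{Resolvent distributions and smooth functional calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize, up to multiplicity, the commuting tuples of operators on a
Banach space that admit a smooth functional calculus, with no assumption on the
spectrum. The tuple $a\oplus a\oplus\cdots$ admits such a calculus if and only
if each $z-a_j$ has an inverse that is a distribution with values in the
commutant of $a$. Finite multiples do not suffice, even for one operator on a
Hilbert space. There is a corresponding result for unbounded operators. We give
applications to matrices of commuting normal operators and to spectra on
singular curves.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about which commuting operators admit a smooth functional calculus
when the spectrum is allowed to be arbitrary. We let $X$ be a complex Banach
space, and write $\L(X)$ for its algebra of bounded operators and $e_X$ for the unit.

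A commuting tuple $a=(a_1,\ldots,a_n)$ in $\L(X)$ admits a smooth functional
calculus, or is generalized scalar in the terminology of Foia\c s, \cite{F},
\cite{CF}, if there is a continuous unital homomorphism
$A\colon\E(\C^n)\to\L(X)$ such that $A(z_j)=a_j$. For one operator with real
spectrum it is classical that this happens precisely when
\begin{equation}\label{growth}
\|(z-a)^{-1}\|\le C|\Im z|^{-N},\quad 0<|\Im z|<1,
\end{equation}
for some $C$ and $N$. The resolvent then has an extension across the spectrum to
a distribution $R$ such that
\begin{equation}\label{res}
(z-a)R=R(z-a)=e_X,
\end{equation}
and the formula of Dynkin, \cite{D}, and Helffer and Sj\"ostrand, \cite{HS},
expresses the calculus as
\begin{equation}\label{dbar}
\frac1\pi\frac{\partial R}{\partial\bar z}.
\end{equation}
See \cite{A} for tuples with real spectrum.

When the spectrum is not real one must also find an operator $A(\bar z)$. It is
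not determined by $a$, and the calculus cannot always be chosen in the
bicommutant of $a$, \cite{Al}. Restrictions and quotients of generalized scalar
operators were characterized by Eschmeier and Putinar, \cite{EP1}, \cite{EP2},
but the criteria known to us for the operators themselves presuppose that
$A(\bar z)$ is given. The calculi constructed from resolvents in \cite{D} and
\cite{Sa} act on functions $f$ such that $\dbar f$ vanishes on the spectrum, and
in \cite{AS} and \cite{ASS} a smooth calculus with non-real spectrum is taken as
part of the data. Solvability of \eqref{res} is always necessary, and a solution
gives a {\it linear} extension \eqref{dbar} of the holomorphic calculus to all
smooth functions. The difficulty is that this extension need not be multiplicative.

Our main result is that this difficulty disappears when $a$ is replaced by its
infinite multiple $a^{(\infty)}=a\oplus a\oplus\cdots$ on $\ell^2(X)$:

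\smallskip
\noindent{\it The tuple $a^{(\infty)}$ admits a smooth functional calculus if and
only if each $z-a_j$ has a distribution inverse with values in the commutant of $a$.}
\smallskip

\noindent See Theorem~\ref{main} for the full statement. If $a$ is similar to
$a^{(\infty)}$, this is a criterion for $a$ itself. The inverses for different
$j$ are not required to commute with each other. Since the condition is linear,
on a Hilbert space it is equivalent to an a priori inequality that involves
nothing but $a$, see Corollary~\ref{trace}.

It follows for instance that $a^{(\infty)}$ admits a smooth calculus if $a$ is a
finite matrix of commuting normal operators, or if the resolvent of $a$ has
temperate growth towards a finite union of smooth arcs, no matter how they meet.
Both statements fail for $a$ itself. Multiplication with
$$
\begin{pmatrix}0&1&0\\0&0&1\\t&0&0\end{pmatrix}
$$
on $L^2([0,1],\C^3)$ has no smooth calculus, and neither has any finite multiple
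of it, whereas the same multiplication on $L^2([0,1]^2,\C^3)$ has one. Thus no
condition that is insensitive to multiplicity, as \eqref{growth} and \eqref{res}
are, can characterize the generalized scalar operators more closely than our
theorem does.

Andersson, Samuelsson and Sandberg, \cite{ASS}, proposed to define a commuting
tuple of unbounded operators as a multiplicative operator-valued distribution, a
{\it hyperoperator}. Our proof works in their setting for distributions of finite
order. It shows that, up to multiplicity, one gets the same tuples if both
multiplicativity and commutativity of the distribution are replaced by linearity
over the holomorphic polynomials and a normalization, see Theorem~\ref{hyper}.

The core of the proof is algebraic. In Section~\ref{linear} we realize the
functions $\bar z_j$ as central elements $w_j$ in an extension of the algebra
$\A$ generated by a linear calculus, and we find that they are subintegral over
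$\A$. In Section~\ref{subint} we prove that a subintegral element differs by a
nilpotent from an infinite matrix over $\A$. This settles the case $n=1$. In
Sections~\ref{weyl} and~\ref{commuting} we show that these matrices can be chosen
to commute. They will be the operators $A(\bar z_j)$.

\tableofcontents

\section{Notation and preliminaries}

All algebras are complex and unital, subalgebras contain the unit, ideals are
two-sided, and tensor products of algebras are algebraic. We write
$(\ad y)b=[y,b]=yb-by$. If $\A$ is an algebra, then $\A((\lambda^{-1}))$ is the
algebra of formal Laurent series, with finitely many positive powers, in a
central variable $\lambda$. Such a series is the sum $[f]_++[f]_-$ of a
polynomial and a series with only negative powers. We use $\dbar$ for
$\partial/\partial\bar z$.

\subsection{Hyperoperators}
A distribution with values in a Banach space has finite order if there is one $N$
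such that it is continuous in the $C^N$-norm on each compact set. Following
\cite{ASS}, a hyperoperator on $\C^n$ is a multiplicative
$A\in\D'(\C^n,\L(X))$ such that
\begin{equation}\label{unit}
D_A=\bigcup_\phi\Im A(\phi)\ \text{ is dense},\qquad \bigcap_\phi\Ker A(\phi)=\{0\}.
\end{equation}
Its associated tuple is defined on $D_A$ by $a_jA(\phi)x=A(z_j\phi)x$. A
hyperoperator with compact support is the same thing as a smooth functional
calculus for a bounded tuple.

\subsection{Infinite matrices}
Let $\Gamma$ be the linear span of the $\N\times\N$ matrices of bijections
between subsets of $\N$. It is an algebra, and it acts by bounded operators on
$\ell^2(X)$ for every $X$, commuting with all $b^{(\infty)}$, $b\in\L(X)$. For
any finite index set it contains a {\it Cuntz family}, i.e., elements such that
$$
t_i^*t_j=\delta_{ij},\qquad \sum t_it_i^*=1 .
$$
Such a family gives an isomorphism
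$(\gamma_{ij})\mapsto\sum t_i\gamma_{ij}t_j^*$ from $M_k(\Gamma)$ to $\Gamma$,
and a bijection $\N^2\to\N$ gives a unital homomorphism
$\Gamma\otimes\Gamma\to\Gamma$. When we look for elements in $\A\otimes\Gamma$
with prescribed relations we may therefore, finitely many times, pass to matrices
or adjoin a new tensor factor $\Gamma$. We identify $b$ with $b\otimes1$ and
$\gamma$ with $1\otimes\gamma$.

The following lemma is Pe\l czy\'nski's decomposition method, \cite{Pe}. What
matters to us is that it only involves products of length at most three.

\begin{lma}\label{swindle}
Let $p$ be an idempotent in an algebra $\CC$. Assume that $U,V\in p\CC$ and
$U',V'\in\CC p$ satisfy $V'V=1$ and $UU'=p$. Then there are
$P,Q\in\CC\otimes\Gamma$ such that $QP=1$ and $PQ=p$. Moreover, $P$ is a
$\Gamma$-linear combination of $U,V,VU'U,VV'U$, and $Q$ is a $\Gamma$-linear
combination of $U',V',U'UV',U'VV'$.
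\end{lma}

\begin{proof}
The elements $e=VV'$ and $f=U'U$ are idempotents. Take a Cuntz family $t_1,t_2$
and let
\begin{align*}
G&=\begin{pmatrix}t_1V& p-e+t_2e\end{pmatrix}, &
G'&=\begin{pmatrix}t_1^*V'\\ p-e+t_2^*e\end{pmatrix},\\
H'&=\begin{pmatrix}1-f+t_2f& t_1U'\end{pmatrix}, &
H&=\begin{pmatrix}1-f+t_2^*f\\ t_1^*U\end{pmatrix}.
\end{align*}
Multiplying out we get $GG'=p$, $H'H=1$, and $G'G=HH'=\diag(1,p)$. Thus $P=GH$
and $Q=H'G'$ will do.
\end{proof}

\section{Linear calculi}\label{linear}

\begin{df}\label{lindef}
A distribution $\Phi\in\D'(\C^n,\L(X))$ of finite order is a {\it linear
calculus} if it satisfies \eqref{unit} and, for test functions $\phi,\psi,\chi$,

\smallskip
\noindent $(i)$\quad $\Phi(z_j\phi)\Phi(\psi)=\Phi(\phi)\Phi(z_j\psi)$, \ $j=1,\ldots,n$,

\smallskip
\noindent $(ii)$\quad $\Phi(\chi)\Phi(\psi)=\Phi(\psi)\Phi(\chi)=\Phi(\psi)$ if
$\chi=1$ near $\supp\psi$.
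\end{df}

The operators $\Phi(\phi)$ are not assumed to commute. If we use $(ii)$ for both
$\chi$ and $\chi+\phi$, we see that $\Phi(\phi)\Phi(\psi)=0$ when $\phi$ and
$\psi$ have disjoint supports. For a compact set $K$, let $X_K$ be the closed
subspace of all $x$ such that $\phi\mapsto\Phi(\phi)x$ has support in $K$. Then
$\Im\Phi(\psi)\subset X_{\supp\psi}$.

If $x\in X_K$, then $\Phi(f)x$ is defined for all $f\in\E=\E(\C^n)$. By $(ii)$ we
have $\Phi(\psi)\Phi(1)x=\Phi(\psi)x$ for all $\psi$, so $\Phi(1)x=x$. It follows
that $D_\Phi=\bigcup X_K$. Furthermore, $\Phi(f)$ maps $X_K$ into
$X_{K\cap\supp f}$, and $\Phi$ defines a continuous mapping $\E\to\L(X_K)$. We
define the associated tuple on $D_\Phi$ by $a_j=\Phi(z_j)$. Since $(i)$ holds on
$D_\Phi$ for all smooth functions, we have there
\begin{equation}\label{olin}
\Phi(1)=e_X,\qquad \Phi(z_jf)=a_j\Phi(f)=\Phi(f)a_j,\quad f\in\E.
\end{equation}
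In particular the $a_j$ commute.

\begin{lma}\label{diagonal}
Let $W$ be a bilinear mapping from $\D(\C^n)\times\D(\C^n)$ to a Banach space,
continuous in the $C^N$-norms on compact sets, such that
$W(z_j\phi,\psi)=W(\phi,z_j\psi)$ for all $j$. Then $W$ is a distribution on
$\C^n_z\times\C^n_\zeta$ with support on the diagonal, and
$(\bar z_j-\bar\zeta_j)^{d+1}W=0$, where $d=2N+2n+1$.
\end{lma}

\begin{proof}
Expanding test functions in Fourier series we see that $W$ extends to a
distribution of order at most $d$. It is annihilated by all $z_j-\zeta_j$, so its
support lies on the diagonal. Hence it is annihilated by every function whose
derivatives up to order $d$ vanish there.
\end{proof}

Suppose that $a$ is a bounded tuple and that $\Phi\colon\E\to\L(X)$ is a
continuous linear mapping that satisfies \eqref{olin}. Then $(i)$ and
\eqref{unit} are clear, and $(ii)$ follows from the lemma. So for bounded tuples
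Definition~\ref{lindef} is just a way of expressing \eqref{olin}.

\smallskip

Let $\Phi$ be any linear calculus, and let $\A$ be the algebra of operators on
$D_\Phi$ that is generated by all $\Phi(f)$. Its elements are bounded on each
$X_K$, and the $a_j$ are central. We now adjoin the functions $\bar z_j$ to $\A$.
Let $\M$ be the space of mappings $\E\to\A$ that is spanned by
$f\mapsto b\,\Phi(\bar z^\alpha f)$, $b\in\A$. The algebra $\A$ acts on $\M$ from
the left, and the action is faithful since $\Phi(1)=1$. It commutes with the
operators
$$
(w_ju)(f)=u(\bar z_jf).
$$
Let $\B$ be the algebra of operators on $\M$ generated by $\A$ and the $w_j$.
Then $\A\subset\B$, and the $w_j$ are central in $\B$.

\begin{df}
Let $\A\subset\B$ be algebras. A central element $w$ in $\B$ is {\it subintegral}
over $\A$ if there are $\beta_0=1,\beta_1,\ldots,\beta_d$ in $\B$ such that
\begin{equation}\label{sub}
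m_k=\sum_{i=0}^{\min(k,d)}\binom ki\beta_iw^{k-i}\in\A,\quad k=0,1,2,\ldots
\end{equation}
\end{df}

For commutative algebras this is essentially the criterion of Roberts and Singh,
\cite{RS}, for subintegrality in the sense of Swan, \cite{Sw}. We will not need
any results from that theory.

\begin{prop}\label{issub}
If $\A\subset\B$ are the algebras of a linear calculus, then each $w_j$ is
subintegral over $\A$.
\end{prop}

\begin{proof}
Let $\beta_i=\sum_l\binom il\Phi(\bar z_j^l)(-w_j)^{i-l}$. Then $\beta_0=1$, and
binomial inversion gives $\Phi(\bar z_j^k)=\sum_i\binom ki\beta_iw_j^{k-i}$. For
$b\in\A$ and $K$ compact, Lemma~\ref{diagonal} applies to
$W(\phi,\psi)=\Phi(\phi)b\,\Phi(\psi)|_{X_K}$, with $N$ equal to the order of
$\Phi$, and $W$ has compact support. On $X_K$ the operator $(\beta_ib\,\Phi)(f)$
is the value of $W$ at $(\bar z_j-\bar\zeta_j)^if(\zeta)$. Since $d$ does not
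depend on $b$ or $K$, we conclude that $\beta_i=0$ for $i>d$.
\end{proof}

\section{Subintegral elements}\label{subint}

\begin{thm}\label{one}
If $w$ is subintegral over $\A$, then there is $y\in\A\otimes\Gamma$ such that
$y-w$ is nilpotent in $\B\otimes\Gamma$.
\end{thm}

We call such a $y$ a {\it representative} of $w$. The idea is to find a
polynomial $P(\lambda)$, with coefficients in $\A\otimes\Gamma$, whose only zero
is $\lambda=w$, and to let $y$ be multiplication with $\lambda$ modulo $P$.

\begin{proof}
The element $\mu=\lambda-w$ is central and invertible in $\B((\lambda^{-1}))$. Let
$$
\F_k=\A((\lambda^{-1}))\cap\mu^k\B[\lambda],\quad k\in\Z .
$$
These spaces decrease, $\F_k\F_l\subset\F_{k+l}$, and $\F_0=\A[\lambda]$. For
$k\in\Z$, \eqref{sub} and the binomial theorem give
$$
\pi_k:=\sum_{j\ge0}(-1)^j\binom kj m_j\lambda^{k-j}
=\mu^k\sum_{i=0}^d(-1)^i\binom ki\beta_i\mu^{-i}.
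$$
Hence $\pi_k\in\F_{k-d}$. We also see that $\pi_k\pi_{-k}$ and $\pi_{-k}\pi_k$
are polynomials in $k$ of degree at most $2d$, equal to $1$ for $k=0$. Let
$K=6d+1$. By Lagrange interpolation there are numbers $c_k$, $K\le k\le K+2d$,
such that $\sum c_kh(k)=h(0)$ for all polynomials $h$ of degree at most $2d$.
Therefore
$$
\sum c_k\pi_k\pi_{-k}=\sum c_k\pi_{-k}\pi_k=1 .
$$

Replace $\A$ and $\B$ by their tensor products with $\Gamma$, take a Cuntz family
$t_k$, and let
$$
V=\sum\pi_kt_k,\quad V'=\sum c_k\pi_{-k}t_k^*,\quad
U=\sum\pi_kt_k^*,\quad U'=\sum c_k\pi_{-k}t_k .
$$
Then $V'V=UU'=1$. Moreover, $U,V\in\F_{K-d}$ and $U',V'\in\F_{-K-3d}$. After
adjoining one more factor $\Gamma$, Lemma~\ref{swindle} provides mutually inverse
elements
$$
P\in\F_{K-5d}=\F_{d+1},\qquad Q\in\F_{-r},\quad r=K+7d.
$$
In particular $P\in\A[\lambda]$, say of degree at most $m\ge1$, and $\pi_{-1}P$
and $\mu^rQ$ belong to $\B[\lambda]$.

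For $g\in\B[\lambda]$ let
$$
\Pi g=P[Qg]_-=g-P[Qg]_+ .
$$
This is a projection of the right $\B$-module $\B[\lambda]$, with kernel
$P\B[\lambda]$. It preserves $\A[\lambda]$, and its range consists of polynomials
of degree less than $m$. The kernel is invariant under $\lambda$ and contains
$\mu^r\B[\lambda]$, so $\Pi\lambda\Pi=\Pi\lambda$ and $\Pi\mu^r=0$. On the
polynomials of degree less than $m$, the mappings $\Pi$ and $\Pi\lambda$ are thus
given by matrices $p,S\in M_m(\A)$ such that
$$
p^2=p,\qquad pS=Sp=S,\qquad (S-wp)^r=0 .
$$

It remains to replace $p$ by $1$. Let $\kappa g$ be the coefficient of
$\lambda^{-1}$ in $\pi_{-1}g$, and let $\iota=\Pi1$. Since $\pi_{-1}P$ is a
polynomial, $\kappa\Pi=\kappa$. Hence $\kappa$ and $\iota$ define a row and a
column over $\A$ with $\kappa p=\kappa$, $p\iota=\iota$, and
$\kappa\iota=\kappa1=1$. With a Cuntz family in a new factor we identify
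matrices, columns and rows with the elements $\sum b_{ij}t_it_j^*$,
$\sum b_it_i$ and $\sum b_jt_j^*$. Lemma~\ref{swindle}, now with $V=\iota$,
$V'=\kappa$ and $U=U'=p$, gives $P_1,Q_1$ such that $Q_1P_1=1$ and $P_1Q_1=p$.
If $y=Q_1SP_1$, then $(y-w)^r=Q_1(S-wp)^rP_1=0$.
\end{proof}

\section{An approximate commutation relation}\label{weyl}

The relation $[\eta,s]=1$ has no bounded solutions, but we need a good substitute
in $\Gamma$. Block matrices whose commutator is the identity plus a remote corner
were used by Tao, \cite{T}, to improve a result of Popa, \cite{Po}. Here we give
a purely algebraic construction of this kind.

By a {\it grading} we mean a family $e=(e_h)_{h\in\Z}$ of mutually orthogonal
idempotents in $\Gamma$, almost all zero, with sum $1$. An element $\gamma$ has
degree $\ge k$ from $e$ to $e'$ if $e'_{h'}\gamma e_h=0$ whenever $h'<h+k$. When
$e=e'$ we write $\deg\gamma\ge k$. These lower bounds add under multiplication.

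\begin{lma}\label{ccr}
For each $L\ge1$ there are a grading and elements $\eta,s\in\Gamma$, with $s$
nilpotent, such that
$$
\deg\eta\ge1,\qquad \deg s\ge-4,\qquad \deg\big([\eta,s]-1\big)\ge L .
$$
\end{lma}

\begin{proof}
Consider pairs $(\tau,e)$, where $\tau\in\Gamma$ has degree $\ge-1$ for the
grading $e$. Call $(\tau,e)$ and $(\tau',e')$ adjacent if either $e=e'$ and
$\deg(\tau-\tau')\ge L$, or $\tau=\tau'$ and $1$ has degree $\ge-1$ both from $e$
to $e'$ and from $e'$ to $e$. This relation is symmetric and invariant under
conjugation. Write $\tau\sim\tau'$ if these elements, with the trivial grading
$e_0=1$, are joined by a chain of adjacent pairs. We first prove that $0\sim1$.

If $F\subset\C$ is finite, we say that $\tau$ has type $F$ if
$\tau=\sum_{c\in F}c\,p_c$, where the $p_c$ are orthogonal idempotents with sum
$1$, each of the form $u_cv_c$ with $v_cu_c=1$. Two elements of the same type are
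conjugate, by $\sum u'_cv_c$. Using a Cuntz family one sees that an orthogonal
sum of idempotents of this form is again of this form. Let $m>L$ be even and let
$\Omega$ be the set of $m$th roots of unity. We claim that if $\tau$ has type $F$
and $c\in F$, then $\tau\sim\tau'$ for some $\tau'$ of type $F\cup(c+\Omega)$.

After a conjugation we may assume that $\tau=\diag(\tau_0,c,\ldots,c)$ in
$M_{m+1}(\Gamma)\simeq\Gamma$, with $\tau_0$ of type $F$. Number the blocks
$0,\ldots,m$. Let $J$ map block $i$ identically to block $i+1$ for $1\le i<m$,
and let $J'$ map block $m$ to block $1$. We give block $i$ the degree $h_i$, where
$h_0=h_1=0$, and we change the differences $h_{i+1}-h_i$, $1\le i<m$, one at a
time and by one unit at a time. First raise them all from $0$ to $L$, and add $J$
to $\tau$. Then lower them all to $-1$, and add $J'$, which now has degree
$m-1\ge L$. Finally raise them to $0$. This is a chain of adjacent pairs. Since
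$J+J'$ permutes the last $m$ blocks cyclically, $\tau+J+J'$ has type
$F\cup(c+\Omega)$, and the claim is proved.

Now $1\in\Omega$ and $0\in1+\Omega$. Two applications of the claim therefore lead
from either of the types $\{0\}$ and $\{1\}$ to the type $\Omega\cup(1+\Omega)$.
We conjugate one of the two chains so that their end points agree, and get $0\sim1$.

Let $(\tau_i,e^i)$, $0\le i\le k$, be a chain with $\tau_0=0$ and $\tau_k=1$, and
let $\sigma_i=i-k\tau_i$, so that $\sigma_0=\sigma_k=0$. In
$M_k(\Gamma)\simeq\Gamma$, with blocks $0,\ldots,k-1$, let $s$ map block $i$
identically to block $i+1$, and let $\eta$ map block $i$ to block $i-1$ by
$\sigma_i$. Then $[\eta,s]$ is diagonal, with entries
$$
\sigma_{i+1}-\sigma_i=1-k(\tau_{i+1}-\tau_i).
$$
In block $i$ we give $e^i_h$ the degree $h-3i$. Then $\deg\eta\ge3-1-1$,
$\deg s\ge-3-1$, and $\deg([\eta,s]-1)\ge L$.
\end{proof}

A grading defines a homomorphism
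$\gamma\mapsto\gamma(\mu)=\sum\mu^{h'-h}e_{h'}\gamma e_h$ from $\Gamma$ to
$\Gamma[\mu,\mu^{-1}]$. For the elements in the lemma we thus have
\begin{equation}\label{ccrmu}
\eta(\mu)\in\mu\Gamma[\mu],\quad s(\mu)\in\mu^{-4}\Gamma[\mu],\quad
[\eta(\mu),s(\mu)]\in1+\mu^L\Gamma[\mu].
\end{equation}

\section{Commuting representatives}\label{commuting}

\begin{thm}\label{several}
If $w_1,\ldots,w_n$ are central in $\B$ and subintegral over $\A$, then they have
representatives $y_1,\ldots,y_n\in\A\otimes\Gamma$ that commute.
\end{thm}

We will show that a solution can be lifted through a nilpotent ideal, and through
an ideal of $\B$ that is contained in $\A$, and then that these two steps suffice.

Let $N$ be an ideal in an algebra $\CC$, with $N^2=0$, and let
$y_1,\ldots,y_n\in\CC$. A tuple $y'$ in $\CC\otimes\Gamma$ is a
{\it modification} of $y$ if
$$
y'_j\equiv y_j+\kappa_j \mod N\otimes\Gamma,
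$$
where $\kappa_j$ are commuting nilpotent elements in $\Gamma$. A modification of
a modification is again a modification.

\begin{lma}\label{lift}
Assume that $y_1,\ldots,y_n$ commute modulo $N$ and that each $\ad y_j$ is
nilpotent on $N$. Then there is a commuting modification.
\end{lma}

\begin{proof}
Notice that each modification satisfies the same hypotheses, since an element
acts on $N$ only through its class modulo $N$. We use induction over $n$, the case
$n=1$ being trivial.

{\it Reductions.} We may assume that $\CC$ is generated by $N$ and the $y_j$. Then
$\CC/N$ is commutative, so $N_i=(\ad y_1)^iN$ are ideals, and they vanish for large
$i$. It is enough to pass from a modification that commutes modulo
$N_i\otimes\Gamma$ to one that commutes modulo $N_{i+1}\otimes\Gamma$, and after
dividing by $N_{i+1}$ we may assume that $N_{i+1}=0$.

Write $\NN=N\otimes\Gamma$ and $M=N_i\otimes\Gamma$, and keep these names when new
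factors are adjoined. Thus $y_1$ commutes with $M$. Denote the given modification
by $(y,x_2,\ldots,x_n)$, so that $y\equiv y_1+\kappa_1$ and
$x_j\equiv y_j+\kappa_j$ modulo $\NN$. By the induction hypothesis for the ideal
$M$ we may assume that the $x_j$ commute. We still have $[y,x_j]\in M$.

It now suffices to find a modification of the original tuple whose first element
commutes with the others. Indeed, the induction hypothesis, used in the centralizer
of that element, then makes the others commute as well.

{\it Orders of poles.} Let $P=\lambda-y$, $P_0=\lambda-y_1$, and
$\F_k=P_0^k\NN[\lambda]$, $k\in\Z$. Left and right multiplication with $y$ and
$y_1$ are four commuting operators on $\NN$ whose differences are nilpotent. By the
binomial theorem there is therefore an integer $c\ge0$ such that left or right
multiplication with $P^l$ or $P_0^l$ maps $\F_k$ into $\F_{k+l-c}$, for all
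$k,l\in\Z$. Since $[b,P^K]=\sum_{i<K}P^i[b,P]P^{K-1-i}$, it follows that
$$
P^{-K}bP^K-b\in\F_{k-1-2c}\quad\text{if}\quad[b,P]\in\F_k,\ K\ge1 .
$$
In the same way $[P_0,P]\in\F_0$ implies that $[P_0^l,P]\in\F_{l-1-2c}$ for
$l\ge1$. With $q=4c+2$ we thus have, for every $K\ge1$,
\begin{equation}\label{poles}
\omega_j:=P^{-K}x_jP^K-x_j\in\F_{-q},\qquad
P^{-K}P_0^lP^K-P_0^l\in\F_0,\quad l\ge q .
\end{equation}
The coefficients of $\omega_j$ belong to $M$.

{\it Removal of the poles.} The operators $\delta_j=\ad x_j$ commute and preserve
$\F_k$ and $M$. Choose $m$ such that all products of $m$ of them vanish on $\NN$.
Since the elements $x_j+\omega_j$ commute,
$\delta_j\omega_k=\delta_k\omega_j$. With commuting variables
$v=(v_2,\ldots,v_n)$, let
$$
F(v)=-\int_0^1e^{-t\,v\cdot\delta}(v\cdot\omega)\,dt .
$$
This is a polynomial of degree at most $m$ with coefficients in
$\F_{-q}\cap M((\lambda^{-1}))$. We have
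$\partial_jF=-e^{-v\cdot\delta}\omega_j$ and
$\delta_jF=(e^{-v\cdot\delta}-1)\omega_j$, and so
\begin{equation}\label{poincare}
\partial_jF+\delta_jF=-\omega_j .
\end{equation}

Adjoin one new factor $\Gamma$ for each $j\ge2$, and let $\eta_j(\mu),s_j(\mu)$ be
as in \eqref{ccrmu} in that factor, with $L=4m+1$. Define
$$
\xi_j=x_j+\eta_j(P_0^q),\qquad
U=F\big(s_2(P_0^q),\ldots,s_n(P_0^q)\big).
$$
The substitution is unambiguous because $P_0$ commutes with $M$. The $\xi_j$ are
polynomials in $\lambda$, and $U\in\F_{-q-4qm}$. Since $x_j$ commutes with $P_0$
modulo $\NN$, and $\NN^2=0$, the commutator $[x_j,U]$ is obtained by the same
substitution in $\delta_jF$. By \eqref{ccrmu}, $[\eta_j(P_0^q),U]$ is obtained by
substitution in $\partial_jF$, up to a term in $\F_{-q+qL-4qm}=\F_0$. Hence
\eqref{poincare} gives
\begin{equation}\label{cancel}
\omega_j+[\xi_j,U]\in\F_0=\NN[\lambda].
\end{equation}

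We replace $U$ by $[U]_-$, which affects neither \eqref{cancel} nor the relation
$U\in\F_{-q-4qm}$. The numbers $c,q,m$ do not depend on $K$, so we can choose
$K=q+4qm+c$. Then
$$
g=P^K(1+U)
$$
is a monic polynomial in $\lambda$ of degree $K$, equal to $P^K$ modulo $\NN$.
Since $\NN^2=0$,
$$
g^{-1}\xi_jg=P^{-K}\xi_jP^K+[\xi_j,U],
$$
and by \eqref{poles} and \eqref{cancel} this is a polynomial.

{\it The new tuple.} We have found that left multiplication with $\xi_j$ preserves
the right ideal of polynomials generated by $g$. The quotient by this right ideal
is a free right module over the algebra of coefficients, with basis
$1,P,\ldots,P^{K-1}$. On it, $\lambda$ and $\xi_j$ act by $K\times K$ matrices
$y'$ and $x'_j$, and $y'$ commutes with each $x'_j$. Modulo $\NN$, the element $P$
commutes with $y$, $x_j$, $\kappa_1$ and the new factors, it acts as the nilpotent
shift matrix $J$, and $P_0=P+\kappa_1$. Therefore
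$$
y'\equiv y_1+(\kappa_1+J),\qquad
x'_j\equiv y_j+\kappa_j+\eta_j\big((\kappa_1+J)^q\big).
$$
The terms added to $y_1,\ldots,y_n$ commute, and they are nilpotent since
$\eta_j(0)=0$. Thus $(y',x'_2,\ldots,x'_n)$ is a modification of the required kind.
\end{proof}

Let $\A\subset\B$ be any algebras, and let $w_1,\ldots,w_n$ be central in $\B$. We
say that an ideal $I$ in $\B$ is {\it good} if there are $y_j\in\A\otimes\Gamma$
and an integer $r$ such that all $[y_j,y_k]$ and $(y_j-w_j)^r$ belong to
$I\otimes\Gamma$. Theorem~\ref{several} asserts that the zero ideal is good.

\begin{lma}\label{good}
Assume that $I$ is a good ideal, and that $I$ is nilpotent or contained in $\A$.
Then the zero ideal is good.
\end{lma}

\begin{proof}
Take $y_j$ and $r$ as in the definition, and let $\nu_j=y_j-w_j$. Assume first that
$I^2=0$. Then $\nu_j$ and $\ad y_j=\ad\nu_j$ are nilpotent, so Lemma~\ref{lift}
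applies to the ideal $(I\cap\A)\otimes\Gamma$ in $\A\otimes\Gamma$. For the
resulting commuting tuple, $y'_j-w_j\equiv\nu_j+\kappa_j$ is nilpotent modulo $I$,
and hence nilpotent. If $I$ is any nilpotent ideal, we apply this case to
$\B/I^2$, $\B/I^4$, and so on.

Now assume that $I\subset\A$. Adjoin $n$ new factors $\Gamma$, and take
$\eta_j,s_j$ from Lemma~\ref{ccr} in the $j$th one, with $L=4r$. Let
$\theta_j=[\eta_j,s_j]-1$ and
$$
E=e^{\nu_1s_1}\cdots e^{\nu_ns_n},\qquad
\rho_j=\eta_j-\sum_{k=1}^{r-1}\frac{\nu_j^k}{k!}(\ad s_j)^{k-1}\theta_j .
$$
The element $E$ is well-defined and invertible since the $s_j$ are nilpotent. Each
term in $\rho_j$ has positive degree in the $j$th new factor, so all sufficiently
long products of $\rho_1,\ldots,\rho_n$ vanish. Modulo $I$ the $\nu_j$ commute and
$\nu_j^r=0$. Since $[s_j,\eta_j]=-1-\theta_j$, it follows that
$E(\nu_j+\eta_j)E^{-1}\equiv\rho_j$. Thus
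$$
y'_j:=w_j+E^{-1}\rho_jE\equiv y_j+\eta_j\mod I .
$$
As $I\subset\A$, the elements $y'_j$ have their coefficients in $\A$.

Let $\A'$ be the algebra generated by the $y'_j$, and let
$\B'=\A'[w_1,\ldots,w_n]$. The ideal in $\B'$ generated by the $y'_j-w_j$ is
nilpotent, and it is good for the pair $\A'\subset\B'$. By the first part there are
commuting representatives in $\A'\otimes\Gamma$, and hence in $\A\otimes\Gamma$.
\end{proof}

\begin{lma}\label{conductor}
Assume that $\B=\A[w_1,\ldots,w_n]$ is nonzero and has no nonzero nilpotent ideal,
and that there are $y_j\in\A$ such that $\nu_j=y_j-w_j$ are nilpotent. Then $\A$
contains a nonzero ideal of $\B$.
\end{lma}

\begin{proof}
Let $I_j(k)$ be the ideal in $\B$ generated by $\nu_j^k$, so that $I_j(0)=\B$.
Choose a maximal multiindex $(k_1,\ldots,k_n)$ such that $J=\bigcap I_j(k_j)$ is
nonzero. Then $J\cap I_j(k_j+1)=0$ for each $j$. The ideal
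$I=I_1(k_1)^2\cdots I_n(k_n)^2$ contains $J^{2n}$, so it is nonzero. It is spanned
by products
\begin{equation}\label{prod}
c_0u_1c_1\cdots u_nc_n,\qquad
u_j=w_j^{l_j}\nu_j^{k_j}b_j\nu_j^{k_j},\quad b_j,c_j\in\A .
\end{equation}
Since $\ad y_j=\ad\nu_j$, we have
$$
y_j^{l_j}(\ad y_j)^{2k_j}b_j\equiv(-1)^{k_j}\binom{2k_j}{k_j}u_j\mod I_j(k_j+1).
$$
Thus $u_j$ is congruent to an element $u'_j$ in $\A\cap I_j(k_j)$. Replace $u_j$ by
$u'_j$ in \eqref{prod}, for one $j$ at a time. In each step the product changes by
an element in $J\cap I_j(k_j+1)=0$. Hence $I\subset\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{several}]
By Theorem~\ref{one} we may assume, after tensoring with $\Gamma$, that each $w_j$
has a representative in $\A$. We may also assume that $\B=\A[w_1,\ldots,w_n]$.

Suppose that the zero ideal is not good. If the union of a chain of ideals is good,
then so is one of its members. By Zorn's lemma there is therefore an ideal $I$ that
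is maximal among those that are not good, and $I\ne\B$. Passing to
$\A/(\A\cap I)\subset\B/I$, we may assume that all nonzero ideals are good while
the zero ideal is not. By Lemma~\ref{good} no nonzero ideal is then nilpotent or
contained in $\A$. This contradicts Lemma~\ref{conductor}.
\end{proof}

\section{Existence of a smooth functional calculus}

We begin with the general case, where the operators may be unbounded.

\begin{thm}\label{hyper}
Let $\Phi$ be a linear calculus on $X$ with associated tuple $a$. Then there is a
hyperoperator $A$ of finite order on $\ell^2(X)$, with $D_A=\bigcup_K\ell^2(X_K)$,
whose associated tuple is $a^{(\infty)}$.

Conversely, let $A$ be a hyperoperator of finite order on $X\oplus Y$, and assume
that the projection $p$ onto $X$ preserves $D_A$ and commutes there with the
associated tuple. Then the restriction of this tuple to $pD_A$ is associated with
a linear calculus.
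\end{thm}

\begin{proof}
Let $\A\subset\B$ and $\M$ be as in Section~\ref{linear}. By
Proposition~\ref{issub} and Theorem~\ref{several} there are commuting
$y_j\in\A\otimes\Gamma$ such that the $y_j-w_j$ are nilpotent. Since
$\B\otimes\Gamma$ acts on $\M\otimes\Gamma$, we can define
$A\colon\E\to\A\otimes\Gamma$ by the finite sum
\begin{equation}\label{taylor}
A(f)=\sum_\alpha\frac1{\alpha!}\big((y-w)^\alpha\Phi\big)(\dbar^\alpha f).
\end{equation}
If $f=z^\beta h(\bar z)$, where $h$ is a polynomial, then \eqref{olin} and Taylor's
formula give
$$
A(f)=a^\beta\sum_\alpha\frac1{\alpha!}
\big((y-w)^\alpha h^{(\alpha)}(w)\Phi\big)(1)=a^\beta h(y).
$$
Thus $A(1)=1$, $A(z_j)=a_j$, and $A$ is multiplicative on polynomials in $z$ and
$\bar z$. The algebra $\A\otimes\Gamma$ acts by bounded operators on each
$\ell^2(X_K)$, and $A$ is continuous from $\E$ to $\L(\ell^2(X_K))$. Since the
polynomials are dense in $\E$, it follows that $A(fg)=A(f)A(g)$ for all $f,g\in\E$
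on the dense subspace $D=\bigcup\ell^2(X_K)$.

If $\phi$ is a test function, then $A(\phi)$ is a fixed linear combination of terms
$y^\beta\Phi(\bar z^\gamma\dbar^\alpha\phi)^{(\infty)}$, and these map $\ell^2(X)$
boundedly into $\ell^2(X_{\supp\phi})$. Hence $A$ is a multiplicative distribution
of finite order with values in $\L(\ell^2(X))$, and $D_A\subset D$. We have
equality since $A(1)=1$ on $D$.

If $\chi=1$ near $\supp\psi$, then $\Phi(\psi)^{(\infty)}A(1-\chi)=0$ on $D$, by a
comparison of supports. Therefore
$\Phi(\psi)^{(\infty)}=\Phi(\psi)^{(\infty)}A(\chi)$ on $\ell^2(X)$. A vector in the
kernel of all $A(\chi)$ is thus in the kernel of all $\Phi(\psi)^{(\infty)}$, so it
vanishes. This proves the first statement.

For the converse let $\Phi=pA|_X$. The mapping $A(\phi)pA(\psi)$ satisfies the
hypothesis of Lemma~\ref{diagonal}, which gives $(i)$, and so it vanishes when
$\phi$ and $\psi$ have disjoint supports. Since $pD_A\subset D_A$ and $A(1)=1$ on
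$D_A$, we get
$$
A(\chi)pA(\psi)=pA(\psi),\qquad A(\psi)pA(\chi)=A(\psi)p
$$
if $\chi=1$ near $\supp\psi$. This implies $(ii)$ and that
$\bigcap\Ker\Phi(\chi)=\{0\}$. Finally $x=\Phi(\chi)x$ if $x\in pD_A$ and $\chi=1$
on a large enough set, so $D_\Phi=pD_A$, which is dense in $X$.
\end{proof}

We can now prove our main result. Let $(a)'$ denote the algebra of bounded
operators that commute with all the $a_j$.

\begin{thm}\label{main}
For a commuting tuple $a$ in $\L(X)$ the following are equivalent.

\smallskip
\noindent (a)\quad $a^{(\infty)}$ admits a smooth functional calculus on $\ell^2(X)$.

\smallskip
\noindent (b)\quad $a$ is a direct summand of a tuple that admits a smooth
functional calculus.

\smallskip
\noindent (c)\quad For each $j$ there are a monic polynomial $q_j$ with coefficients
in $(a)'$ and a continuous function $B_j\colon\C\to(a)'$ such that
$$
q_j(\bar z)=(z-a_j)B_j(z).
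$$

\noindent (d)\quad For each $j$ there is $R_j\in\D'(\C,(a)')$ such that
$(z-a_j)R_j=e_X$.

\smallskip
\noindent (e)\quad There is a continuous linear mapping $\Phi\colon\E(\C^n)\to\L(X)$
that satisfies \eqref{olin}.
\end{thm}

\begin{proof}
Clearly (a) implies (b). Assume (b), let $A$ be the calculus, and let $p$ be the
projection onto $X$. Then $A$ extends to $C^N(\C^n_\zeta)$ for some $N$. If $m=N+2$,
the function $\bar u^m/u$ is of class $C^N$ on $\C$, and (c) holds with
$$
q_j(\lambda)=pA\big((\lambda-\bar\zeta_j)^m\big)\big|_X,\qquad
B_j(z)=pA\Big(\frac{(\bar z-\bar\zeta_j)^m}{z-\zeta_j}\Big)\Big|_X .
$$
If (c) holds and $q_j$ has degree $m$, then (d) holds with $R_j=\dbar^mB_j/m!$.

Assume (d), and let $\Phi_j=\dbar R_j/\pi$. Then $(z-a_j)\Phi_j=0$. Since $R_j$ is
the resolvent outside the spectrum of $a_j$, the distribution $\Phi_j$ has compact
support, and $\Phi_j(1)=e_X$ by Stokes' theorem. The tensor product, defined by
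$\Phi(f_1\otimes\cdots\otimes f_n)=\Phi_1(f_1)\cdots\Phi_n(f_n)$, satisfies (e).

Finally, a mapping as in (e) is a linear calculus such that $X_K=X$ for some $K$,
and then \eqref{taylor} is a smooth functional calculus for $a^{(\infty)}$.
\end{proof}

Condition (d) is local, because local solutions can be patched by a partition of
unity. On a Hilbert space we can also eliminate the unknown distributions. Let
$\|\cdot\|_1$ be the trace norm.

\begin{cor}\label{trace}
Let $a$ be a commuting tuple on a Hilbert space, and let $\Delta$ be an open disk
that contains the spectra of all the $a_j$. Then $a^{(\infty)}$ admits a smooth
functional calculus if and only if there are $C$ and $m$ such that
$$
\Big|\int_\Delta\tr u\Big|\le
C\int_\Delta\Big\|(z-a_j)\dbar^mu+\sum_k[a_k,v_k]\Big\|_1
$$
for each $j$ and all $u,v_1,\ldots,v_n$ that are finite sums of test functions in
$\Delta$ times operators of finite rank.
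\end{cor}

\begin{proof}
Denote the expression inside the norm by $h$. If (c) holds, with all $q_j$ of degree
$m$ as in the proof above, then $\int\tr(B_jh)=(-1)^mm!\int\tr u$, and the
inequality follows.

Conversely, if the inequality holds, then by the Hahn-Banach theorem the functional
$h\mapsto\int\tr u$ is given, through the trace pairing, by some
$B\in\D'(\Delta,\L(X))$. Taking $u=0$ we see that $B$ has values in $(a)'$. Taking
$v_k=0$ we see that $(-\dbar)^mB$ is an inverse of $z-a_j$ in $\Delta$. Together
with the resolvent outside the spectrum it gives (d).
\end{proof}

\section{Applications and examples}

We first extend the criterion \eqref{growth} to spectra on singular curves. By a
smooth arc we mean the image of a smooth embedding $[0,1]\to\C$.

\begin{prop}\label{arcs}
Assume that the spectrum of $a\in\L(X)$ is contained in a finite union $\Sigma$ of
smooth arcs. Then $a^{(\infty)}$ admits a smooth functional calculus if and only if
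there are $C$ and $N$ such that
$$
\|(z-a)^{-1}\|\le C\,\dist(z,\Sigma)^{-N},\quad 0<\dist(z,\Sigma)<1 .
$$
\end{prop}

\begin{proof}
For the necessity, apply the calculus to $1/(z-\zeta)$, cut off to zero inside the
disk with center $z$ and radius $\dist(z,\Sigma)/2$.

For the sufficiency we verify (d) near a point $z_0\in\Sigma$. Locally $\Sigma$ is
contained in the zero set of $\rho=\rho_1\cdots\rho_k$, where the $\rho_i$ are smooth
and real, $\rho_i(z_0)=0$, and $\dbar\rho_i(z_0)\ne0$. Let $\psi=\rho^{N+1}$. Then
$B=\psi\,(z-a)^{-1}$, extended by zero on $\Sigma$, is continuous, and
$(z-a)B=\psi e_X$. If $m=k(N+1)$, then
$$
\dbar^m\psi(z_0)=m!\prod_i\big(\dbar\rho_i(z_0)\big)^{N+1}\ne0 .
$$
Hence $R=(\dbar^m\psi)^{-1}\dbar^mB$ is an inverse of $z-a$ near $z_0$.
\end{proof}

Next we show that, up to multiplicity, the existence of a smooth calculus is
inherited by roots of monic equations. No assumption is made on the spectrum.

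\begin{prop}\label{roots}
Let $a$ be a commuting tuple in $\L(X)$. Assume that each $a_j$ satisfies an equation
$$
a_j^k+c_1a_j^{k-1}+\cdots+c_k=0,
$$
where the tuple $c$, which may depend on $j$, admits a smooth functional calculus
$\Psi$ with values in $(a)'$. Then $a^{(\infty)}$ admits a smooth functional calculus.
\end{prop}

\begin{proof}
Let $p(z,\zeta)=z^k+\zeta_1z^{k-1}+\cdots+\zeta_k$. Then $p(z,c)=(z-a_j)h(z)$, where
$h$ is a polynomial with coefficients in $(a)'$. If $m$ is large, $\Psi$ acts in
$\zeta$ on $\bar p^{\,m}/p$, and $B_j(z)=h(z)\Psi(\bar p^{\,m}/p)$ is continuous. Now
$(z-a_j)B_j(z)=\Psi(\bar p^{\,m})$ is a monic polynomial in $\bar z$, so (c) holds.
\end{proof}

By Fuglede's theorem this applies to every root of a normal operator. By the
Cayley-Hamilton theorem it applies to every commuting tuple of $k\times k$ matrices
with entries in a commutative $C^*$-algebra of operators, or in the range of any
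smooth calculus. Spectral decompositions for matrix operators of this kind are
studied in \cite{RV}. There is an unbounded version as well.

\begin{ex}
Let $T(\xi)$ be a $k\times k$ matrix of polynomials on $\R^m$ whose eigenvalues all
tend to infinity with $\xi$, and let $p=\det(z-T(\xi))$. The function
$B=\bar p\,(z-T(\xi))^{-1}$ is locally bounded in $(z,\xi)$. As in the proof of
Theorem~\ref{main}, $\Phi_\xi=\dbar_z^{k+1}B/(\pi k!)$ is a linear calculus for the
matrix $T(\xi)$, with support at its eigenvalues. If the support of $\phi$ lies in a
fixed compact set, then $\Phi_\xi(\phi)=0$ for $\xi$ outside a fixed compact set.
Hence multiplication with $\Phi_\xi(\phi)$ is a linear calculus on $L^2(\R^m,\C^k)$,
whose domain consists of the functions with compact support. By
Theorem~\ref{hyper} and the Fourier transform, the infinite multiple of the
differential operator $T(-i\partial)$ is associated with a hyperoperator on $\C$. Its
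resolvent set may be empty, as for
$T(\xi)=\left(\begin{smallmatrix}\xi&\xi^3\\0&\xi\end{smallmatrix}\right)$.
\end{ex}

We conclude with the example from the introduction, which shows that the infinite
multiple is needed in Theorem~\ref{main} and in both propositions.

\begin{ex}
Let $a$ be multiplication on $L^2([0,1],\C^3)$ with
$$
T(t)=\begin{pmatrix}0&1&0\\0&0&1\\t&0&0\end{pmatrix}.
$$
Since $T^3=t$, the operator $a^3$ is self-adjoint, so $a^{(\infty)}$ admits a smooth
calculus. The spectrum of $a$ consists of three segments.

Suppose that the sum of $k$ copies of $a$ admits a smooth calculus $A$. The operator
$A(\bar z)$ commutes with multiplication with $t$, so it is multiplication with a
bounded measurable matrix function $Y(t)$, and $Y(t)$ commutes with
$T(t)\otimes1_k$. Therefore $Y=\sum_{i=0}^2T^i\otimes Y_i$. The $k\times k$ matrices
$Y_i$ are the blocks in the first row of $Y$, so they are bounded. Applying $A$ to
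$e^{\bar sz-s\bar z}$ we find that, for almost every $t$,
$$
\|e^{\bar sT(t)\otimes1_k-sY(t)}\|\le C(1+|s|)^N,\quad s\in\C .
$$
Hence the only eigenvalue of $Y(t)$ on the eigenspace where $T(t)=\lambda$ is
$\bar\lambda$. If we compute the trace of $Y\cdot(T\otimes1_k)$ in two ways we get
$$
3t\,\tr Y_2(t)=3k\,t^{2/3},
$$
which is impossible since $Y_2$ is bounded.

Thus no finite multiple of $a$ admits a smooth calculus. In particular, a direct
summand of a generalized scalar operator on a Hilbert space need not be generalized
scalar.
\end{ex}

\end{document}
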